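\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{\operatorname{a}}}
\newcommand{\Gm}{\mathbb{G}_{\operatorname{m}}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\QQQ}{{\mathscr{Q}}}
\newcommand{\GGG}{{\mathscr{G}}}
\newcommand{\ZZZ}{{\mathscr{Z}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\dv}{\operatorname{div}}
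\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{sit}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Flexible cones over moduli spaces of bundles]
{Flexible affine cones over moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stable bundles of coprime rank and degree with fixed determinant on a
curve of genus at least 2 are parametrized by a smooth Fano variety of
Picard rank 1 and index 2. We prove that in rank two the affine cones
over this variety are flexible, for every curve. In arbitrary rank, the
group generated by the $\Ga$-actions on such a cone is infinitely
transitive outside a closed subset of codimension at least 2.
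\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety with $\Pic(X)\simeq\ZZ$,
and let $V$ be the affine cone over $X$ defined by an ample divisor.
A \emph{cylinder} in $X$ is a Zariski open subset $U\simeq Z\times\A^1$
with $Z$ affine. By a criterion of Kishimoto, Prokhorov and Zaidenberg
\cite{KPZ11,KPZ13}, such a subset exists exactly when $V$ carries a
nontrivial $\Ga$-action.

Behind the search for cylinders stands the question of how large the
automorphism group of $V$ can be. Let $\SAut(V)$ be the group generated
by all $\Ga$-actions on $V$. The cone is called \emph{flexible} if the
velocity vectors of these actions span the tangent space at every smooth
point. Equivalently, $\SAut(V)$ acts on the smooth locus
\emph{infinitely transitively}, that is, $m$-transitively for all $m$
\cite[Theorem 0.1]{AFKKZ}.

The cones over flag varieties are flexible \cite{AKZ}. For varieties
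which are not homogeneous, most of the work has followed the
classification of Fano $n$-folds of index at least $n-2$. Cylinders were
found in several families of threefolds (see \cite{KPZ11,Virin} and the
survey \cite{CPPZ}) and, by Prokhorov and Zaidenberg \cite{PZ16}, in four
families of fourfolds. Flexibility was later established for the cones
over Mukai fourfolds of genus $10$ \cite{PZ20}, over general Mukai
fourfolds of genus $7$, $8$ and $9$ \cite{HT}, and over smooth
intersections of two quadrics of dimension at least $3$ \cite{ST}.

Here we treat a classical series of Fano varieties whose index stays
equal to $2$ while the dimension grows. Let $C$ be a smooth projective
curve of genus $g\ge2$, let $r\ge2$, and let $\Lambda$ be a line bundle
on $C$ of degree prime to $r$. The moduli space $\SU_C(r,\Lambda)$ of
stable bundles of rank $r$ and determinant $\Lambda$ is a smooth
projective variety of dimension $(r^2-1)(g-1)$ with a Poincar\'e bundle.
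Its Picard group is generated by an ample class $\Theta$, and its
anticanonical class is $2\Theta$ \cite{Ramanan}. It has a finite
automorphism group and depends on $3g-3$ moduli \cite{NR-def}.

\begin{theorem}\label{thm:main}
Let $V$ be the affine cone over $X=\SU_C(r,\Lambda)$ defined by any ample
divisor.
\begin{enumerate}
\item[(i)] If $r=2$, then $X$ is covered by cylinders and $V$ is flexible.
\item[(ii)] For every $r$, the group $\SAut(V)$ has an open orbit whose
complement has codimension at least $2$, and it acts on this orbit
infinitely transitively.
\end{enumerate}
\end{theorem}

No generality assumption is made on $C$. In particular, the ring of
generalized theta functions $\bigoplus_k H^0(X,k\Theta)$ has trivial
Makar-Limanov invariant: only the constants are killed by all its locally
nilpotent derivations.

We start from the description of a general stable bundle as an extension
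of a bundle of smaller rank by a trivial one. It was introduced by Tyurin
and Newstead for the rationality problem; see \cite{Newstead,KS}. The
extensions which occur fill in the complement of a determinantal
hypersurface in a Grassmannian. This hypersurface has degree $g$. However,
each point of $C$ determines affine planes on which the level sets of the
determinant are parabolas, and these parabolas are the rulings of our
cylinders. They move transitively on a large open set of extensions with
a given quotient. In rank two the resulting charts cover $X$. In higher
rank we show that the equation of an invariant divisor would produce a
Higgs field with many invariant subbundles. Such a field cannot exist on
suitable direct images of line bundles from a cyclic cover of $C$, while
every divisor contains one of these direct images.

\begin{remark}
(a) For a hyperelliptic curve and $r=2$, the variety $X$ parametrizes the
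$(g-2)$-planes on a smooth intersection of two quadrics in $\PP^{2g+1}$
\cite{DR}. So the cones over all these varieties of linear spaces are
flexible. For $g=2$ we get the quartic del Pezzo threefold. In that case
the cylinder is due to \cite{KPZ11}, and flexibility is contained in
\cite{ST}.

(b) For $r\ge3$ we fall short of full flexibility: we do not know whether
the open orbit is the whole smooth locus. Raynaud \cite{Raynaud}
constructed semistable bundles all of whose twists of degree zero have
both $H^0$ and $H^1$ nonzero. In view of these examples, one should not
expect our charts to cover $X$ when the rank is large.
\end{remark}

Section \ref{sec:prelim} reduces the theorem to a statement about
cylinders, and Section \ref{sec:ext} constructs the cylinders. Parts (i)
and (ii) are proved in Sections \ref{sec:two} and \ref{sec:higher}; see
Theorems \ref{thm:two} and \ref{thm:higher}.

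\section{Preliminaries}\label{sec:prelim}

\begin{sit}{\bf Notation.}
In this section $X$ is a smooth projective variety with
$\Pic(X)\simeq\ZZ$, and $H$ is an ample divisor. We put
\[
R=\bigoplus_{k\ge0}H^0(X,kH),\qquad V=\Spec R,
\]
and we write $p\colon V\setminus\{0\}\to X$ for the natural $\Gm$-bundle.
The cone $V$ is normal, the units of $R$ are constants, and the group
$\Cl(V)=\Pic(X)/\ZZ H$ is finite.

The \emph{rulings} of a cylinder $Z\times\A^1\subset X$ are the curves
$\{z\}\times\A^1$. A closed subset $Y\subset X$ is called
\emph{saturated} if every ruling of every cylinder either lies in $Y$ or
is disjoint from $Y$.
\end{sit}

We use the following general result.

\begin{theorem}[{\cite[Corollary 1.14, Theorems 0.1 and 2.2]{AFKKZ}}]
\label{thm:AFKKZ}
Let $V$ be an irreducible affine variety of dimension at least $2$. The
group $\SAut(V)$ has an open orbit if and only if all its rational
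invariants are constant. It acts infinitely transitively on this orbit.
The variety $V$ is flexible if and only if its smooth locus is an orbit.
\end{theorem}

The next lemma is a variant of the criteria of Perepechko
\cite{Perepechko} and of Micha{\l}ek, Perepechko and S\"u{\ss} \cite{MPS}.
Its first step is the construction of \cite{KPZ11}.

\begin{lemma}\label{lem:criterion}
Suppose that no prime divisor on $X$ is saturated. Then $\SAut(V)$ has an
open orbit $O$, and $O\setminus\{0\}=p^{-1}(X\setminus Y)$ for a saturated
subset $Y\subset X$ of codimension at least $2$.
\end{lemma}

\begin{proof}
Let $\ell$ be a ruling of a cylinder $U=Z\times\A^1$. Shrinking $Z$, we may
assume that $H|_U$ is trivial. Since $U$ is affine and $\Pic(X)\simeq\ZZ$,
the complement $X\setminus U$ is the zero set of a homogeneous element
$a\in R$ of positive degree. We have
\[
R[1/a]=\OOO(U\times\Gm)=\OOO(Z)[t,w^{\pm1}].
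\]
The locally nilpotent derivation $\partial/\partial t$ kills the unit $a$.
Hence, for $N\gg0$, the derivation $a^N\partial/\partial t$ preserves $R$
and is homogeneous and locally nilpotent. Under the corresponding
$\Ga$-action, the orbit of any point of $p^{-1}(\ell)$ is mapped by $p$
onto $\ell$.

Suppose that $V$ contains an $\SAut(V)$-invariant prime divisor. Some
multiple of it equals $\dv(f)$ with $f\in R$. The function $f$ is
invariant, because the units of $R$ are constants and $\Ga$ has no
characters. Let $f'$ be a nonzero homogeneous component of $f$ of positive
degree. It is killed by all homogeneous locally nilpotent derivations.
So each irreducible component of $\{f'=0\}$ is invariant under the actions
constructed above, and it is the cone over a saturated prime divisor.
This contradicts the assumption.

The divisor of a nonconstant rational invariant would be nonzero, with
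invariant components. Thus, by Theorem \ref{thm:AFKKZ}, there is an open
orbit $O$. Its complement has no divisorial components. It is
$\Gm$-stable, since $\SAut(V)$ is normal in $\Aut(V)$ and the open orbit is
unique. Hence $O\setminus\{0\}=p^{-1}(X\setminus Y)$ with $Y$ closed of
codimension at least $2$. By the first paragraph, $Y$ is saturated.
\end{proof}

For $X=\SU_C(r,\Lambda)$ the vertex of $V$ is singular, as $X$ is not a
projective space. So in this case $0\notin O$.

\begin{lemma}\label{lem:det}
Let $M$ be a bilinear form on $P\times P'$, where $\dim P=\dim P'$. Let
$l,l'$ be linear forms on $P$, and let $m,m'$ be linear forms on $P'$.
Then, as a polynomial in $a$ and $b$,
\[
\det\bigl(M+a\,l\otimes m+b\,(l\otimes m'+l'\otimes m)\bigr)
=f_0+f_1a+f_2b+f_3b^2
\]
for some constants $f_i$.
\end{lemma}

\begin{proof}
By continuity we may suppose that $l$ and $m$ are nonzero, and take them
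as the first coordinates. Then $a$ occurs only in the entry $(1,1)$, and
$b$ occurs only in the first row and the first column. A term of the
determinant which contains the entry $(1,1)$ contains no other entry of
this row or this column. Any other term contains one entry of each.
\end{proof}

\section{Cylinders in spaces of extensions}\label{sec:ext}

From now on $X=\SU_C(r,\Lambda)$, $J=\Pic^0(C)$, and $K$ is the canonical
bundle of $C$. Twisting by a line bundle does not change $X$ up to
isomorphism. So we may assume that the bundles $E\in X$ satisfy
\[
\chi(E)=h,\qquad 0<h<r,\qquad \gcd(h,r)=1.
\]
We put $s=r-h$.

\begin{sit}{\bf The charts.}\label{sit:charts}
For $L\in J$, let $X_L\subset X$ be the open set of bundles $E$ such that
$H^1(E\otimes L)=0$ and the evaluation map
$H^0(E\otimes L)\otimes\OOO_C\to E\otimes L$ is injective on every fiber.
Twisting by $L$ identifies $X_L$ with the chart $X_{\OOO}$ of
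$\SU_C(r,\Lambda\otimes L^r)$. Therefore everything we prove for
$X_{\OOO}$ applies to all $X_L$.

A bundle $E\in X_{\OOO}$ fits into an exact sequence of vector bundles
\begin{equation}\label{eq:ext}
0\to S\otimes\OOO_C\to E\to Q\to0,\qquad S=H^0(E),
\end{equation}
where $\dim S=h$, $\rk Q=s$, $\det Q\simeq\Lambda$, and $\chi(Q)=hg$.
We have $H^1(Q)=0$. Also $H^0(Q^*)=0$, because $E$ is stable of positive
degree.

Conversely, let $Q$ be a bundle of rank $s$ and determinant $\Lambda$ with
$H^1(Q)=0$. An element
\[
e\in S\otimes H^1(Q^*)=\Hom(S^*,H^1(Q^*))
\]
defines an extension $E_e$ of $Q$ by $S\otimes\OOO_C$. Up to sign, its
coboundary map $H^0(Q)\to S\otimes H^1(\OOO_C)$ is given by the bilinear
form
\[
M_e(\sigma,\lambda\otimes\omega)=\langle e(\lambda),\sigma\otimes\omega\rangle
\quad\text{on}\quad H^0(Q)\times\bigl(S^*\otimes H^0(K)\bigr).
\]
Here $\langle\ ,\ \rangle$ is the Serre pairing of $H^1(Q^*)$ with
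$H^0(Q\otimes K)$, and both factors have dimension $hg$. The form $M_e$ is
nondegenerate if and only if $H^0(E_e)=S$ and $H^1(E_e)=0$. In that case
the map $e\colon S^*\to H^1(Q^*)$ is injective.
\end{sit}

The following fact is essentially contained in \cite{Newstead}.

\begin{lemma}\label{lem:stable}
If $Q$ is stable and $M_e$ is nondegenerate, then $E_e$ is stable, and so
$E_e\in X_{\OOO}$.
\end{lemma}

\begin{proof}
Since $\gcd(h,r)=1$, it suffices to prove semistability. Suppose that a
subbundle $E_1$ of rank $r_1$ has Euler characteristic $\chi_1$ with
$\chi_1/r_1>h/r$. Let $S_1=E_1\cap(S\otimes\OOO_C)$, let $h_1=\rk S_1$, and
let $Q_1\subset Q$ be the image of $E_1$. All sections of $E_1$ lie in $S$,
so $h_1\ge h^0(E_1)\ge\chi_1>0$. As $\deg S_1\le0$, we get
\[
\chi(Q_1)\ge\chi_1+h_1(g-1)\ge g\chi_1>0.
\]
Hence $0<\rk Q_1=r_1-h_1\le r_1-\chi_1$, and
\[
\frac{\chi(Q_1)}{\rk Q_1}\ge\frac{g\chi_1}{r_1-\chi_1}>\frac{gh}{r-h}
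=\frac{\chi(Q)}{\rk Q}.
\]
This contradicts the stability of $Q$.
\end{proof}

Let $\QQQ$ be the moduli space of stable bundles $Q$ of rank $s$ and
determinant $\Lambda$ with $H^1(Q)=0$. It is a point if $s=1$. Poincar\'e
bundles exist \'etale locally on $\QQQ$ and are unique up to line bundles
from the base. So the Grassmannians $\Gr(h,H^1(Q^*))$ are the fibers of a
smooth morphism $\GGG\to\QQQ$. By Lemma \ref{lem:stable}, the assignment
$E\mapsto(Q,e(S^*))$ identifies the open subset of $X_{\OOO}$ where $Q$ is
stable with the open subset $\{\det M_e\ne0\}$ of $\GGG$. We denote its
fiber over $Q\in\QQQ$ by
\[
\Phi_Q=\{\det M_e\neq0\}\subset\Gr(h,H^1(Q^*)),
\]
and regard it as a locally closed subset of $X$.

\begin{sit}{\bf Principal parts.}
For $x\in C$, let $B_x\subset H^1(Q^*)$ be the image of
$H^0(Q^*(2x)|_{2x})$. Thus $H^1(Q^*)/B_x=H^1(Q^*(2x))$. We say that $x$ is
\emph{admissible} for $E=E_e\in\Phi_Q$ if
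\[
H^0(Q^*(2x))=0\qquad\text{and}\qquad e(S^*)\cap B_x=0.
\]
This is an open condition on the pair $(x,E)$.

Let $z$ be a local parameter at $x$, and let $\alpha$ be a section of $Q^*$
near $x$. Denote by $t_\alpha,t'_\alpha\in B_x$ the classes of the principal
parts of $\alpha/z$ and $\alpha/z^2$. For $\varphi\in H^0(Q\otimes K)$, write
$\alpha(\varphi)=\varphi_\alpha\,dz$. The Serre pairing is given by residues,
so
\begin{equation}\label{eq:res}
\langle t_\alpha,\varphi\rangle=\varphi_\alpha(x),\qquad
\langle t'_\alpha,\varphi\rangle=\frac{d\varphi_\alpha}{dz}(x).
\end{equation}
Finally, let
\[
\kappa\in\bigl(S\otimes H^1(Q^*)\bigr)^*=\Hom\bigl(S,H^0(Q\otimes K)\bigr)
\]
be the logarithmic differential of $\det M$ at the point $e$.
\end{sit}

\begin{proposition}\label{prop:cylinder}
Let $x$ be admissible for $E\in\Phi_Q$. Suppose that $v\in S$ and $\alpha$
satisfy $\langle t_\alpha,\kappa v\rangle\ne0$. Then $E$ lies in a cylinder
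in $X$ whose ruling through $E$ is contained in $\Phi_Q$. The tangent line
to this ruling at $E$ is spanned by the image of
\[
\langle t_\alpha,\kappa v\rangle\,v\otimes t'_\alpha-
\langle t'_\alpha,\kappa v\rangle\,v\otimes t_\alpha .
\]
\end{proposition}

\begin{proof}
We work over the open subset of $\QQQ$ where $H^0(Q^*(2x))=0$. There
$B_x\simeq H^0(Q^*(2x)|_{2x})$ has constant dimension $2s$. Let
$\GGG_x\subset\GGG$ be the open set of subspaces which meet $B_x$ trivially,
and let $\ZZZ$ be the bundle of Grassmannians $\Gr(h,H^1(Q^*)/B_x)$. The
projection $q\colon\GGG_x\to\ZZZ$ is a torsor under the vector bundle whose
fiber at a subspace $T$ is $\Hom(T,B_x)$. This vector bundle is defined on
$\ZZZ$ itself, because the homotheties of $Q$ act trivially on
$\Hom(T,B_x)$.

Over an affine neighborhood $Z_0$ of $q(E)$, the torsor has a section
passing through $E$. Shrinking $Z_0$, we may assume that the section takes
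values in $X$. Pulling back the Poincar\'e bundle of $X$, we obtain a family
of sequences \eqref{eq:ext} over $Z_0$. We keep the letters $S$, $Q$ and $e$
for this family. The map $\varepsilon\mapsto(e+\varepsilon)(S^*)$ identifies
the total space of the vector bundle $S\otimes B_x$ on $Z_0$ with
$q^{-1}(Z_0)$.

Extend $v$ and the $1$-jet of $\alpha$ at $x$ over $Z_0$. At $q(E)$ we have
$v\ne0$ and $\alpha(x)\ne0$, so $v\otimes t_\alpha$ and $v\otimes t'_\alpha$
are linearly independent there. After shrinking $Z_0$ again, these two
sections are part of a basis of $S\otimes B_x$, and the bundles $S$ and
$H^0(Q)$ are trivial. Thus
\[
q^{-1}(Z_0)\simeq Z_1\times\A^2,
\]
where $Z_1$ is affine and the coordinates $a,b$ on $\A^2$ are the
coefficients of $v\otimes t_\alpha$ and $v\otimes t'_\alpha$. The point $E$ has
$a=b=0$. The determinant $f=\det M$ is a regular function on
$Z_1\times\A^2$, and $\{f\ne0\}$ is an open subset of $X$.

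Put $u=\alpha(\sigma)$ and $\omega=w\,dz$. By \eqref{eq:res},
\begin{align*}
M_{v\otimes t_\alpha}(\sigma,\lambda\otimes\omega)&=\lambda(v)\,u(x)w(x),\\
M_{v\otimes t'_\alpha}(\sigma,\lambda\otimes\omega)
&=\lambda(v)\bigl(u(x)w'(x)+u'(x)w(x)\bigr).
\end{align*}
So Lemma \ref{lem:det} gives
\[
f=f_0+f_1a+f_2b+f_3b^2,\qquad f_i\in\OOO(Z_1).
\]
At $E$ we have $f_1/f_0=\langle t_\alpha,\kappa v\rangle\ne0$ and
$f_2/f_0=\langle t'_\alpha,\kappa v\rangle$. Over $Z_2=\{f_1\neq0\}\subset Z_1$
the functions $f$ and $b$ are coordinates on $\A^2$. Hence
\[
\{f_1\ne0,\ f\ne0\}\simeq(Z_2\times\Gm)\times\A^1
\]
is a cylinder in $X$ containing $E$. Its rulings are the level curves of
$f$ in the planes $\A^2$. The bundle $Q$ is constant along them, and the
ruling through $E$ is tangent to
$f_1\,\partial/\partial b-f_2\,\partial/\partial a$.
\end{proof}

\begin{proposition}\label{prop:span}
If $E\in\Phi_Q$ has an admissible point, then $T_E\Phi_Q$ is spanned by the
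tangent lines to the rulings which pass through $E$ and lie in $\Phi_Q$.
\end{proposition}

\begin{proof}
For $\psi\in\End(S)$ we have $\det M_{\psi e}=(\det\psi)^g\det M_e$. Hence
$\kappa$, viewed as a linear form, satisfies
\begin{equation}\label{eq:euler}
\kappa(\psi e)=g\tr\psi .
\end{equation}
Given $v\ne0$, take for $\psi$ a projection onto $\CC v$. Then
\eqref{eq:euler} shows that $\kappa v\ne0$. So
$\kappa\colon S\to H^0(Q\otimes K)$ is injective.

A cotangent vector to $\Phi_Q$ at $E$ is an element
$\theta\in\Hom(S,H^0(Q\otimes K))$ which vanishes, as a linear form, on
$\End(S)\cdot e$. Suppose that $\theta$ annihilates all tangent lines given by
Proposition \ref{prop:cylinder}. We have to show that $\theta=0$.

Fix $v\ne0$ and a rational section $\alpha$ of $Q^*$ with
$\alpha(\kappa v)\not\equiv0$. Proposition \ref{prop:cylinder} applies at all
but finitely many points $x\in C$. At these points, by \eqref{eq:res},
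\[
(\kappa v)_\alpha\,\frac{d(\theta v)_\alpha}{dz}-
\frac{d(\kappa v)_\alpha}{dz}\,(\theta v)_\alpha=0 .
\]
So the rational function $\alpha(\theta v)/\alpha(\kappa v)$ is constant. If
$\theta v$ and $\kappa v$ were linearly independent over $\CC(C)$, a suitable
$\alpha$ would make this ratio nonconstant. Hence $\theta v$ is a multiple of
$\kappa v$ by a rational function, and that function is constant.

This holds for every $v$, and $\kappa$ is injective. Therefore
$\theta=c\kappa$ for some $c\in\CC$. Now $\theta(e)=0$, whereas $\kappa(e)=gh$
by \eqref{eq:euler}. Thus $c=0$.
\end{proof}

\begin{corollary}\label{cor:fiber}
Let $Y\subset X$ be saturated. If some bundle in $Y\cap\Phi_Q$ has an
admissible point, then $\Phi_Q\subset Y$.
\end{corollary}

\begin{proof}
Having an admissible point is an open condition. So it holds at a smooth
point $E$ of the reduced scheme $Y\cap\Phi_Q$. The rulings through $E$ which
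lie in $\Phi_Q$ are contained in $Y$. By Proposition \ref{prop:span},
$Y\cap\Phi_Q$ has the same dimension as the irreducible variety $\Phi_Q$.
\end{proof}

\section{Bundles of rank two}\label{sec:two}

Throughout this section $r=2$. Then $h=s=1$ and $\deg\Lambda=2g-1$. The only
possible quotient in \eqref{eq:ext} is $Q=\Lambda$, and
$X_{\OOO}=\Phi_\Lambda$ is the complement of a hypersurface of degree $g$ in
$\PP^{3g-3}$.

\begin{theorem}\label{thm:two}
The variety $X=\SU_C(2,\Lambda)$ is covered by cylinders, and the affine
cones over it are flexible.
\end{theorem}

We deduce the theorem from two lemmas.

\begin{lemma}\label{lem:adm}
Every bundle $E_e\in\Phi_\Lambda$ has an admissible point.
\end{lemma}

\begin{proof}
Since $\deg\Lambda\ge3$, we have $H^0(\Lambda^{-1}(2x))=0$ for all $x$. Suppose
that $e\in B_x$ for all $x\in C$. The kernel of $e$ on $H^0(\Lambda\otimes K)$
has dimension $3g-3\ge3$. By \eqref{eq:res}, the $1$-jets at $x$ of the
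sections in this kernel satisfy a nontrivial linear relation. So the
Wronskian of any two of them vanishes identically, and they are all
proportional. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:cover}
The charts $X_L$, $L\in J$, cover $X$.
\end{lemma}

\begin{proof}
Fix $E\in X$. Let $\Gamma_j\subset\Pic^j(C)$ be the constructible set of line
bundles isomorphic to a subbundle of $E$. By stability, $\Gamma_j=\emptyset$
for $j\ge g$. We claim that
\begin{equation}\label{eq:sub}
\dim\Gamma_j\le g-1-j\qquad\text{for }1\le j\le g-1.
\end{equation}
Let $\Gamma\subset\Gamma_j$ be an irreducible locally closed subset of
dimension $n\ge1$. For $N\in\Gamma$ put $P=\Lambda\otimes N^{-2}$. This bundle
has odd degree $k=2g-1-2j$, and we must show that $n\le(k-1)/2$. The tangent
space to the Quot scheme at a subbundle $N\subset E$ is $H^0(P)$. Hence
$h^0(P)\ge n$ for general $N\in\Gamma$. Shrinking $\Gamma$, we may assume that
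$h^0(P)$ is constant on it.

Suppose first that $k=1$. For distinct $N,N'\in\Gamma$, the composition
$N'\to E\to\Lambda\otimes N^{-1}$ is nonzero. So
$\Lambda\otimes N^{-1}\otimes N'^{-1}$ lies on the curve $C\subset\Pic^1(C)$. It
follows that $\Gamma$ is dense in a translate of $-C$, and that $\Gamma+\Gamma$
has dimension $1$. But $C+C$ is a surface, since $g\ge2$. So this case does
not occur.

Now let $k\ge3$. If $h^1(P)=0$, then $n\le k+1-g=g-2j\le g-1-j$. If
$h^1(P)>0$, we count as in Martens' theorem \cite{Martens}. The bundles $P$
form a family of dimension $n$. So the pairs of divisors $D_1\in|P|$,
$D_2\in|K\otimes P^{-1}|$ form a family of dimension $n+h^0(P)+h^1(P)-2$. The
map $(D_1,D_2)\mapsto D_1+D_2$ sends this family to $|K|\simeq\PP^{g-1}$ with
finite fibers. Since $h^1(P)=h^0(P)-k+g-1$, we obtain
\[
3n\le n+2h^0(P)\le k+2.
\]
For odd $k\ge3$ this implies $n\le(k-1)/2$. The claim is proved.

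A line bundle of degree $1$ with a nonzero map to $E$ has the form $N(-D)$,
where $N\in\Gamma_j$ and $D$ is effective of degree $j-1$. By \eqref{eq:sub},
these line bundles form a set of dimension at most $g-2$. Therefore a general
$L\in J$ satisfies
\[
H^0(E\otimes L(-y))=0\qquad\text{for all }y\in C.
\]
For such $L$ the evaluation map of $E\otimes L$ is injective on every fiber.
As $E\otimes L$ is not trivial, this gives $h^0(E\otimes L)\le1$. Since
$\chi(E\otimes L)=1$, we get $H^1(E\otimes L)=0$. Thus $E\in X_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Lemmas \ref{lem:adm} and \ref{lem:cover} and Proposition \ref{prop:span},
every point of $X$ lies in a cylinder. A nonempty saturated subset meets some
chart $X_L$. By Lemma \ref{lem:adm} and Corollary \ref{cor:fiber} it contains
this chart, and so it equals $X$. Lemma \ref{lem:criterion} now shows that
$V\setminus\{0\}$ is an orbit of $\SAut(V)$. Hence $V$ is flexible by Theorem
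\ref{thm:AFKKZ}.
\end{proof}

\section{Bundles of higher rank}\label{sec:higher}

In this section $r\ge3$. Passing to dual bundles and twisting replaces $h$ by
$r-h$. So we may assume that $s=r-h\ge2$.

\begin{theorem}\label{thm:higher}
No prime divisor on $X=\SU_C(r,\Lambda)$ is saturated. Consequently, for any
affine cone $V$ over $X$, the group $\SAut(V)$ acts infinitely transitively on
an open orbit whose complement has codimension at least $2$.
\end{theorem}

The second assertion follows from the first by Lemma \ref{lem:criterion} and
Theorem \ref{thm:AFKKZ}. We prove the first one after four lemmas.

Our cylinders were constructed only for stable quotients $Q$. For divisors,
their effect extends by specialization to the whole chart.

\begin{lemma}\label{lem:special}
Let $D\subset X$ be a saturated prime divisor, and let
$E=E_e\in D\cap X_{\OOO}$ have quotient $Q$, which need not be stable. Then
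$E_{e'}\in D$ for all $e'$ in a neighborhood of $e$ in $S\otimes H^1(Q^*)$.
\end{lemma}

\begin{proof}
Fix $x\in C$, and let $\QQQ_x\subset\QQQ$ be the set of bundles $Q'$ with
$H^0(Q'^*(2x))=0$. Any bundle $Q'$ of rank $s$ and determinant $\Lambda$ has
\[
\chi(Q'^*(2x))=-hg-2s(g-2)<0.
\]
For $Q'\in\QQQ_x$, the subspaces meeting $B_x$ nontrivially form a subvariety
of $\Gr(h,H^1(Q'^*))$ of codimension
\[
h^1(Q'^*(2x))-h+1=h(g-1)+2s(g-2)+1\ge2.
\]
The components of $D\cap\Phi_{Q'}$ have codimension at most $1$ in $\Phi_{Q'}$.
So Corollary \ref{cor:fiber} gives
\begin{equation}\label{eq:dichotomy}
\Phi_{Q'}\subset D\quad\text{or}\quad\Phi_{Q'}\cap D=\emptyset
\qquad\text{for every }Q'\in\QQQ_x.
\end{equation}

Next we deform $Q$ into $\QQQ_x$. Finitely many bundles of the same rank and
determinant always belong to a family over an affine space. Indeed, after a
common positive twist they are all extensions of one line bundle by a trivial
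bundle. We apply this to $Q$, to a stable bundle, and to a bundle $Q'$ with
$H^0(Q'^*(2x))=0$. The last one exists because $s\ge2$: take for $Q'^*(2x)$ a
general sum of line bundles of degrees at most $g-1$ with the required
determinant. We obtain a family $\{Q_\tau\}$ which contains $Q$ and whose
general member lies in $\QQQ_x$. Let $T$ be an affine neighborhood of the point
$Q$ in its base, on which $H^1(Q_\tau)=H^0(Q_\tau^*)=0$.

The spaces $S\otimes H^1(Q_\tau^*)$ form a vector bundle over $T$. Let $T'$ be
the open subset of its total space where the form $M$ is nondegenerate and the
extension is stable. The universal extension defines a morphism
$\mu\colon T'\to X_{\OOO}$. If $\mu^{-1}(D)=T'$, there is nothing to prove.
Otherwise $\mu^{-1}(D)$ has pure codimension $1$, and by \eqref{eq:dichotomy} it
misses the general fiber of $T'\to T$. Each of its components is then the full
preimage of a prime divisor on $T$. Since $\mu^{-1}(D)$ contains the point
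$(Q,e)$, it contains the fiber through this point.
\end{proof}

For $E\in X$, consider the open set $J_E=\{L\in J\mid E\in X_L\}$. For
$L\in J_E$, let $S_L\subset E$ be the image of $H^0(E\otimes L)\otimes L^{-1}$.
It is a subbundle of rank $h$. We write $\End_0E$ for the bundle of traceless
endomorphisms, so that $T_EX=H^1(\End_0E)$.

\begin{lemma}\label{lem:higgs}
If $E$ lies on a saturated prime divisor $D$, then there is a nonzero
$\theta\in H^0(\End_0E\otimes K)$ such that $\theta(S_L)\subset S_L\otimes K$ for
all $L\in J_E$.
\end{lemma}

\begin{proof}
As $E$ varies in $X_L$, the spaces $H^1(S_L\otimes(E/S_L)^*)$ form a vector
bundle, because the corresponding $H^0$ vanishes by \ref{sit:charts}. The
inclusion $S_L\otimes(E/S_L)^*\subset\End_0E$ maps this bundle to the tangent
bundle of $X_L$. At each point this map is, up to sign, the differential of
$e'\mapsto E_{e'}$. By Lemma \ref{lem:special}, the vector fields coming from
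local sections of this bundle preserve the ideal of $D$.

Suppose that the images of these maps, for all $L\in J_E$, span $T_EX$. Then
every vector field near $E$ preserves the ideal of $D$. This is impossible,
since a suitable derivative of the local equation of $D$ has smaller
multiplicity at $E$. So some nonzero cotangent vector
$\theta\in H^0(\End_0E\otimes K)$ annihilates all the images. By Serre duality,
this means that the map $S_L\to(E/S_L)\otimes K$ induced by $\theta$ vanishes
for every $L\in J_E$.
\end{proof}

\begin{sit}{\bf Direct images} (cf.\ \cite{NR-prym}).
Let $\eta\in J$ have order exactly $r$, and let $\pi\colon\widetilde C\to C$ be
the associated connected cyclic \'etale cover. Its genus is
$\widetilde g=r(g-1)+1$. Put $P=\Pic^{\widetilde g-1+h}(\widetilde C)$. For
$N\in P$, the bundle $\pi_*N$ has rank $r$ and Euler characteristic $h$. Its
pullback is the sum of the Galois conjugates of $N$. So $\pi_*N$ is semistable,
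hence stable, and it determines $N$ up to finitely many choices.

We have $\det\pi_*N\simeq\Nm(N)\otimes\det\pi_*\OOO_{\widetilde C}$. Let $P_0$ be
a connected component of $\{N\in P\mid\det\pi_*N\simeq\Lambda\}$. It is a
translate of the Prym variety of $\pi$, of dimension $\widetilde g-g>0$. The
morphisms
\begin{equation}\label{eq:finite}
P_0\to X,\quad N\mapsto\pi_*N,\qquad\text{and}\qquad
P_0\times J\to P,\quad(N,L)\mapsto N\otimes\pi^*L
\end{equation}
are finite.
\end{sit}

\begin{lemma}\label{lem:prym}
Every prime divisor $D\subset X$ contains a bundle $E=\pi_*N$, $N\in P_0$, with
$J_E\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $B\subset P$ be the closed set of line bundles $N$ such that $H^1(N)\ne0$
or $H^0(N(-\pi^*y))\ne0$ for some $y\in C$. In the first case
$K_{\widetilde C}\otimes N^{-1}$ is effective of degree $\widetilde g-1-h$. In the
second case $N(-\pi^*y)$ is effective of degree $\widetilde g-1-s$. Since $h\ge1$
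and $s\ge2$, we get $\dim B\le\widetilde g-2$.

For $E=\pi_*N$, we have $L\in J_E$ if and only if $N\otimes\pi^*L\notin B$. The
second map in \eqref{eq:finite} is finite, so the set of $N\in P_0$ with
$J_E=\emptyset$ has dimension at most $\dim B-g\le\dim P_0-2$. On the other hand,
$D$ is ample and the first map in \eqref{eq:finite} is finite. Hence the preimage
of $D$ in $P_0$ is nonempty, of dimension at least $\dim P_0-1$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $E=\pi_*N$ with $N\in P_0$ and $J_E\ne\emptyset$. Then every rational
endomorphism of $E$ which preserves $S_L$ for all $L\in J_E$ is multiplication by
a rational function on $C$.
\end{lemma}

\begin{proof}
Let $F\subset\widetilde F$ be the function fields of $C$ and $\widetilde C$.
Represent $\eta$ by a divisor $\delta_0$, and choose $u\in\widetilde F$ with
$\dv(u)=\pi^*\delta_0$. Then $\widetilde F=F(u)$, and a generator $\gamma$ of the
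Galois group acts by $\gamma(u)=\zeta u$, where $\zeta$ is a primitive $r$th root
of unity.

Writing $N=\OOO(\Delta)$, we identify the generic fiber of $E$ with
$\widetilde F$. For $L=\OOO(\delta)\in J_E$, the generic fiber of $S_L$ is the
$F$-span of
\[
\{f\in\widetilde F\mid\dv(f)+\Delta+\pi^*\delta\ge0\}.
\]
We denote it again by $S_L$. The set $J_E$ is stable under translation by $\eta$,
and $uS_L=S_{L\otimes\eta^{-1}}$. Hence the $F$-algebra
\[
A=\{\theta\in\End_F(\widetilde F)\mid\theta(S_L)\subset S_L
\text{ for all }L\in J_E\}
\]
is stable under $\theta\mapsto u^{-1}\theta u$. In the decomposition
$\End_F(\widetilde F)=\bigoplus_{j=0}^{r-1}\widetilde F\gamma^j$, this conjugation
acts on the $j$th summand by $\zeta^j$. So $A$ is the sum of its intersections
with these summands.

Let $\theta\in A\cap\widetilde F\gamma^j$ be nonzero. It is invertible. The
determinant $\det(\theta|_{S_L})\in F^*$ is a product of $h$ eigenvalues of
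$\theta$, so it takes only finitely many values as $L$ varies. It is also given by
a regular function on $C_0\times J_E$, where $C_0\subset C$ is the open set on
which $\theta$ is regular. As $J_E$ is irreducible, it does not depend on $L$.
But
\[
\det(\theta|_{uS_L})=\det(u^{-1}\theta u|_{S_L})=\zeta^{jh}\det(\theta|_{S_L}).
\]
Thus $\zeta^{jh}=1$, and $j=0$ because $\gcd(h,r)=1$.

We have shown that $F\subset A\subset\widetilde F$. So $A$ is a field, and both
$S_L$ and $\widetilde F$ are vector spaces over it. The degree $[A:F]$ divides $h$
and $r$, whence $A=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Suppose that $D$ is a saturated prime divisor. Choose $E\in D$ as in Lemma
\ref{lem:prym}, and take $\theta\ne0$ as in Lemma \ref{lem:higgs}. Dividing $\theta$
by a nonzero rational $1$-form, we obtain a nonzero traceless rational
endomorphism of $E$ which preserves every $S_L$. By Lemma \ref{lem:scalar} it is a
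scalar, which is absurd.
\end{proof}

Theorems \ref{thm:two} and \ref{thm:higher} together give Theorem \ref{thm:main}.

\end{document}
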